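# Unicity of types for all Bernstein components of $\mathrm{GL}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field whose residue field has $q$ elements. For $q>2$ we classify the irreducible representations of $\mathrm{GL}_n(\mathcal O_F)$ that occur in only one Bernstein component of $\mathrm{GL}_n(F)$. They are exactly the representations constructed by Schneider and Zink. There is no restriction on $n$, on the depth or on the ramification. It follows that the inertial local Langlands correspondence is unique, which proves the uniqueness part of a conjecture of Emerton and Gee. For $q=2$ we determine exactly the components for which the classification holds.

## 1. Introduction

Let $F$ have ring of integers $\mathcal O$ and residue field $k$, of order $q$ and characteristic $p$. Put $G=G_n=\mathrm{GL}_n(F)$ and $K=K_n=\mathrm{GL}_n(\mathcal O)$. All representations are smooth and complex.

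An *inertial class* for $G_n$ is a multiset $\mathfrak s=\{\pi_1,\dots,\pi_r\}$ of irreducible cuspidal representations $\pi_i$ of $G_{n_i}$, taken up to unramified twist, with $\sum n_i=n$. These classes index the Bernstein components. An irreducible representation $\sigma$ of $K$ is *$\mathfrak s$-typical* if every irreducible representation of $G$ containing $\sigma$ has inertial support $\mathfrak s$.

A *multipartition* $\mu$ of $\mathfrak s$ assigns to each distinct member $\pi$ of $\mathfrak s$ a partition $\mu_\pi$ of its multiplicity. Schneider and Zink [SZ] attach to each $\mu$ an $\mathfrak s$-typical representation $\sigma_\mu$. These are the constituents of the representation of $K$ induced from a Bushnell–Kutzko type for $\mathfrak s$. The *unicity problem* asks whether there are any other typical representations.

### Previous results

Henniart [He] solved the problem for $n=2$ and found extra typical representations when $q=2$. For larger $n$, it was known that there are no others in the following cases.

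- The class $\mathfrak s$ is cuspidal, that is, $r=1$ (Paškūnas [Pa]). The resulting cuspidal types are those whose orbits Szumowicz [Sz] describes for $n$ prime.
- The class $\mathfrak s$ has depth zero (Nadimpalli [Na1]).
- The Levi subgroup is $G_{n-1}\times G_1$ and $q>2$; or it is a torus and $q>3$; or $n=3$ and $q>2$ (Nadimpalli [Na2]).

The general problem is stated as open in [Na2]. To my knowledge it was open already for the Levi subgroup $G_2\times G_2$ of $G_4$. For related work on tame types of other groups, see [LN, La].

### New results

For $\pi$ cuspidal, let $t(\pi)$ be the number of unramified characters $\chi$ with $\pi\otimes(\chi\circ\det)\cong\pi$. Call $\mathfrak s$ **exceptional** if $q=2$ and $\mathfrak s$ has two inertially inequivalent members with $t=1$.

**Theorem A.** *Let $F$, $n$ and $\mathfrak s$ be arbitrary.*

1. *If $\mathfrak s$ is not exceptional, and in particular if $q>2$, the $\mathfrak s$-typical representations of $K$ are exactly the $\sigma_\mu$.*
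2. *If $\mathfrak s$ is exceptional, there is an $\mathfrak s$-typical representation that is not one of the $\sigma_\mu$.*

Under the local Langlands correspondence $\mathrm{rec}$, inertial classes correspond to the $n$-dimensional representations $\tau$ of the inertia group $I_F$ that extend to the Weil group $W_F$. The exceptional $\tau$ are those for which $q=2$ and $\tau$ has two non-isomorphic irreducible constituents that each extend to $W_F$.

**Corollary B.** *If $\tau$ is not exceptional, there is a unique irreducible representation $\sigma(\tau)$ of $K$ with the following property. An irreducible tempered representation $\pi$ of $G$ contains $\sigma(\tau)$ if and only if $\mathrm{rec}(\pi)|_{I_F}\cong\tau$ and $\mathrm{rec}(\pi)$ has zero monodromy.*

Existence was known ([SZ], [CEG+, Theorem 3.7]). Uniqueness was conjectured for $p>n$ in [EG, Conjecture 4.1.3].

In the exceptional case we show that the number of extra representations can grow like $2^{r^2/4}$. We do not classify them.

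### Method

The earlier proofs decompose an induced representation and eliminate its constituents piece by piece. We work mainly with characters.

The span of all Schneider–Zink characters is stable under multiplication by functions of the characteristic polynomial modulo the maximal ideal. By induction, this forces any further typical character to vanish at every element whose reduced characteristic polynomial has two distinct irreducible factors (§4). A factorization argument in a polynomial ring then leaves only two families of classes, with $q=2$ or $q=3$ (§5). A descent on lattices treats both families (§6). Part 2 of Theorem A is proved in §8.

## 2. Results used from the literature

Write $\times$ for normalized parabolic induction. Choose unitary representatives for the members of $\mathfrak s$. For a multipartition $\mu$, let $\pi_\mu$ be the product of the generalized Steinberg representations $\mathrm{St}(\pi,l)$, where $\pi$ runs over the distinct members of $\mathfrak s$ and $l$ runs over the parts of $\mu_\pi$. This representation is irreducible and tempered.

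By [Ze80], products of essentially square-integrable representations form a basis of the Grothendieck group, compatibly with cuspidal support. Unramified twists of the factors do not change the restriction of a product to $K$. Hence:

**(Z)** If $\pi$ is irreducible with inertial support $\mathfrak s$, then $\pi|_K$ is an integral linear combination of the $\pi_\mu|_K$, where $\mu$ runs over the multipartitions of $\mathfrak s$.

### 2.1. The Schneider–Zink representations

Each cuspidal $\pi$ of $G_n$ has an endo-class $\Theta(\pi)$ of simple characters [BH]. For each endo-class $\Theta$, fix a representative, with field $E=F[\beta]$ and residue field $k_E$, and put $\deg\Theta=[E:F]$. Depth zero is included as the trivial endo-class, with $E=F$. Put $m(\pi)=n/\deg\Theta(\pi)$. By [BK93, (6.2.5)],

$$t(\pi)=m(\pi)\,[k_E:k].\tag{1}$$

The *endo-parameter* of $\mathfrak s$ is the formal sum $\sum_i m(\pi_i)\Theta(\pi_i)$.

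Let $\mathfrak e=\sum_jm_j\Theta_j$, with the $\Theta_j$ distinct and $\sum m_j\deg\Theta_j=n$. The theory of semisimple types provides an open subgroup $J\subset K$, an open normal pro-$p$ subgroup $J^1\subset J$ with

$$J/J^1\cong\mathcal G:=\prod_j\mathrm{GL}_{m_j}(k_{E_j}),$$

and a representation $\kappa$ of $J$ that is irreducible on $J^1$. We fix these data once for each $\mathfrak e$. For a representation or class function $\xi$ of $\mathcal G$, put

$$\sigma(\xi)=\mathrm{Ind}_J^K(\kappa\otimes\xi).$$

The following facts are due to Schneider and Zink [SZ, §§5–6], building on [BK93, BK99]. See [Sh, §6] for this formulation, and also [MS, SS16] for the pair $(J,\kappa)$.

**(T1)** For irreducible $\xi$, the representation $\sigma(\xi)$ is irreducible. It is typical for a class $\mathfrak s(\xi)$ with endo-parameter $\mathfrak e$.

**(T2)** If $\mathfrak s$ has endo-parameter $\mathfrak e$, the $\xi$ with $\mathfrak s(\xi)=\mathfrak s$ form one Harish-Chandra series of $\mathcal G$. Its Levi subgroup has one block $\mathrm{GL}_{m(\pi_i)}(k_{E_j})$ for each $\pi_i$ of endo-class $\Theta_j$.

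**(T3)** The members $\xi_\mu$ of this series are indexed by the multipartitions of $\mathfrak s$. For $\sigma_\mu=\sigma(\xi_\mu)$, the number $\dim\mathrm{Hom}_K(\sigma_\mu,\pi_\nu)$ is a product of Kostka numbers. In particular, it is $1$ for $\mu=\nu$, and it is nonzero only if $\mu$ dominates $\nu$.

We call the $\sigma_\mu$ *standard*. We also use Paškūnas's theorem [Pa, Theorem 1.3].

**(P)** If $\pi$ is cuspidal, the standard representation is the only $\{\pi\}$-typical representation.

### 2.2. A single endo-class

The following description is needed only in §6. Let $\mathfrak e=m\Theta$, and let $\varpi$ be a uniformizer of $E$. Identify $G$ with $\mathrm{Aut}_F(E^m)$ and $K$ with the stabilizer of $\Lambda_0=\mathcal O_E^m$.

An $\mathcal O_E$-lattice $\Lambda\subset E^m$ defines a lattice chain $(\varpi^i\Lambda)_i$ and groups

$$H^1_\Lambda\subset J^1_\Lambda\subset J_\Lambda=\mathrm{Aut}_{\mathcal O_E}(\Lambda)\,J^1_\Lambda .$$

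The group $J_\Lambda$ stabilizes each $\varpi^i\Lambda$, the group $J^1_\Lambda$ acts trivially on each $\varpi^i\Lambda/\varpi^{i+1}\Lambda$, and $J_\Lambda/J^1_\Lambda=\mathrm{Aut}_{k_E}(\Lambda/\varpi\Lambda)$.

The three groups carry, respectively, a simple character $\theta_\Lambda$, its Heisenberg representation $\eta_\Lambda$, and a $\beta$-extension $\kappa_\Lambda$ of $\eta_\Lambda$. These data are obtained from those for $\Lambda_0$ by conjugation in $\mathrm{GL}_m(E)$. The pair $(J,\kappa)$ of §2.1 is $(J_{\Lambda_0},\kappa_{\Lambda_0})$. As $m$ varies, the characters $\theta_m:=\theta_{\Lambda_0}$ are transfers of one another.

**(H1)** The induction of $\theta_\Lambda$ to $J^1_\Lambda$ is a multiple of $\eta_\Lambda$ [BK93, (5.1.1)].

**(H2)** Let $M$ be the Levi subgroup of $G$ defined by $E^m=E^a\oplus E^b$, and let $U,U^-$ be the upper and lower unipotent radicals. The group $H^1=H^1_{\Lambda_0}$ equals $(H^1\cap U^-)(H^1\cap M)(H^1\cap U)$. The character $\theta_m$ is trivial on the outer factors. The middle factor is the product of the groups $H^1$ for $a$ and $b$, and $\theta_m$ restricts to $\theta_a\otimes\theta_b$ on it ([BK93, §7.1], [SS08, §2]).

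**(H3)** Let $\varpi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$ be $\mathcal O_E$-lattices. Let $\mathfrak A$ be the hereditary $\mathcal O$-order of the union of their chains. Put $I=1+\mathrm{rad}\,\mathfrak A$ and $I_E=I\cap\mathrm{GL}_m(E)$. Then

$$\mathrm{Ind}_{I_EJ^1_\Lambda}^{I}\,\kappa_\Lambda\ \cong\ \mathrm{Ind}_{I_EJ^1_{\Lambda'}}^{I}\,\kappa_{\Lambda'} .$$

Indeed, both sides are induced from the Heisenberg representation attached to $\mathfrak A$ [BK93, (5.1.14)–(5.1.19) and §5.2].

For the trivial endo-class, $H^1_\Lambda=J^1_\Lambda$ is the first congruence subgroup and $\theta,\eta,\kappa$ are trivial, so these facts are immediate.

## 3. Formal properties of typical representations

Every irreducible representation $\sigma$ of $K$ occurs in some irreducible representation of $G$. This is because $\text{c-Ind}_K^G\sigma$ is finitely generated, and so has an irreducible quotient. Thus $\sigma$ is typical for at most one class. Together with (T1) and (T3), this shows that $\xi\mapsto\sigma(\xi)$ is injective on irreducible representations.

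**Lemma 1.** *Let $\sigma$ be $\mathfrak s$-typical and $\sigma'$ be $\mathfrak s'$-typical. If $\sigma$ occurs in $\text{c-Ind}_K^G\sigma'$, then $\mathfrak s=\mathfrak s'$.*

*Proof.* Each nonzero Bernstein summand of $\text{c-Ind}_K^G\sigma$ is finitely generated. It therefore has an irreducible quotient, and this quotient contains $\sigma$. So $\text{c-Ind}_K^G\sigma$ lies in the component $\mathfrak s$, and likewise for $\sigma'$. The hypothesis gives a nonzero map between the two induced representations. ∎

Let $C_n$ be the space of locally constant class functions on $K_n$. We identify finite-dimensional representations with their characters. Let $S_n\subset C_n$ be the span of all standard characters, and let $S(\mathfrak s)$ be the span of those belonging to $\mathfrak s$. For $\pi$ of finite length, extend $\langle\sigma,\pi\rangle=\dim\mathrm{Hom}_K(\sigma,\pi)$ linearly to $C_n$ in the first variable.

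**Lemma 2.**

1. *If $f\in S_n$ and $\langle f,\pi\rangle=0$ for all irreducible $\pi$, then $f=0$.*
2. *If $\sigma$ is $\mathfrak s$-typical, there is $\sigma^\flat\in S(\mathfrak s)$ with $\langle\sigma^\flat,\pi\rangle=\langle\sigma,\pi\rangle$ for all $\pi$ of finite length.*

*Proof.* For each class, the matrix $(\langle\sigma_\mu,\pi_\nu\rangle)$ is invertible by (T3). Different classes pair to zero by (T1). This proves part 1.

For part 2, choose $\sigma^\flat\in S(\mathfrak s)$ having the same pairings as $\sigma$ with the $\pi_\nu$ belonging to $\mathfrak s$. By (Z), the pairings then agree on all irreducible representations with support $\mathfrak s$. On the other irreducible representations both pairings vanish. ∎

For a composition $\alpha=(n_1,\dots,n_l)$ of $n$, let $U$ be the upper block unipotent subgroup and put $U_0=U\cap K$. Define $\Delta_\alpha\sigma=\sigma^{U_0}$, a representation of $\prod K_{n_i}$. On characters this is the map $C_n\to\bigotimes C_{n_i}$ given by

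$$(\Delta_\alpha f)(g)=\int_{U_0}f(gu)\,du,\tag{2}$$

where $U_0$ has volume $1$. The Iwasawa decomposition and Frobenius reciprocity give

$$\langle f,\Pi_1\times\dots\times\Pi_l\rangle=\langle\Delta_\alpha f,\Pi_1\otimes\dots\otimes\Pi_l\rangle\tag{3}$$

for representations $\Pi_i$ of $G_{n_i}$ of finite length.

**Lemma 3.** *Let $\sigma$ be $\mathfrak s$-typical.*

1. *If $\sigma_1\otimes\dots\otimes\sigma_l$ is an irreducible constituent of $\Delta_\alpha\sigma$, then each $\sigma_i$ is typical for a class $\mathfrak s_i$, and $\mathfrak s=\mathfrak s_1+\dots+\mathfrak s_l$ as multisets.*
2. *If $\mathfrak s$ is a sum of classes for $G_{n_1},\dots,G_{n_l}$, then $\Delta_\alpha\sigma\ne0$.*

*Proof.* (Compare [Na1, Proposition 2.3].) Choose any irreducible $\Pi_i$ containing $\sigma_i$. By (3), $\sigma$ occurs in $\Pi_1\times\dots\times\Pi_l$, so the inertial supports of the $\Pi_i$ add up to $\mathfrak s$. Vary one $\Pi_i$ and keep the others fixed. Its support cannot change, and this proves part 1.

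The representation $\sigma$ occurs in an irreducible representation with support $\mathfrak s$. Hence it occurs in the product of the members of $\mathfrak s$, taken in any order. Grouping the factors and applying (3) proves part 2. ∎

For $g\in K$, let $c(g)\in k[X]$ be the characteristic polynomial of its reduction. Call $g$ *primary* if $c(g)$ is a power of an irreducible polynomial.

**Lemma 4.** *Let $h:K\to\mathbb C$ be a function such that $h(g)$ depends only on $c(g)$. For each endo-parameter, $h|_J$ is inflated from a class function $\bar h$ on $\mathcal G$, and*

$$h\cdot\sigma(\xi)=\sigma(\bar h\,\xi).$$

*In particular, $hS_n\subset S_n$.*

*Proof.* The normal pro-$p$ subgroup $J^1$ acts trivially on every composition factor of the $k[J]$-module $k^n$. So for $g\in J$, the polynomial $c(g)$ depends only on the image of $g$ in $\mathcal G$. The displayed identity is then the projection formula for induced class functions. Finally, $\bar h\xi$ is a linear combination of irreducible characters of $\mathcal G$, so $\sigma(\bar h\xi)\in S_n$. ∎

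## 4. A vanishing theorem

We prove Theorem A(1) by induction on the number $r$ of members of $\mathfrak s$. The case $r=1$ is (P). Every sub-multiset of a non-exceptional class is non-exceptional. In §§4–6 we may therefore work under the following hypothesis.

**(∗)** *The class $\mathfrak s=\{\pi_1,\dots,\pi_r\}$ is not exceptional, and $r\geq2$. For every nonempty proper sub-multiset $\mathfrak s'$ of $\mathfrak s$, all $\mathfrak s'$-typical representations are standard.*

**Proposition 5.** *Assume (∗). If $\sigma$ is $\mathfrak s$-typical and not standard, its character vanishes on all non-primary elements.*

*Proof.* Take $\sigma^\flat$ as in Lemma 2 and put $f=\sigma-\sigma^\flat$. Let $n=a+b$ with $a,b>0$. Since $f$ is a combination of $\mathfrak s$-typical characters, Lemma 3 and (∗) give $\Delta_{(a,b)}f\in S_a\otimes S_b$. By (3), this element pairs to zero with every $\Pi_1\otimes\Pi_2$. Lemma 2(1), applied in each factor, gives

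$$\Delta_{(a,b)}f=0.$$

Let $g$ be non-primary. By Hensel's lemma, after conjugation in $K$ we have $g=\mathrm{diag}(g_1,g_2)\in K_a\times K_b$ for some $a,b>0$, with $c(g_1)$ and $c(g_2)$ coprime. The map $X\mapsto Xg_2-g_1X$ on $\mathrm M_{a\times b}(\mathcal O)$ is bijective, because its reduction is bijective. So every element of $gU_0$ is $U_0$-conjugate to $g$. By (2),

$$f(g)=(\Delta_{(a,b)}f)(g)=0.$$

Let $h$ be the indicator function of the non-primary elements. We have shown that $h\sigma=h\sigma^\flat$, and this function lies in $S_n$ by Lemma 4. Since $\sigma$ is irreducible and not standard, it is orthogonal to $S_n$. Therefore

$$\int_K h\,|\sigma|^2=\int_K(h\sigma^\flat)\,\bar\sigma=0.\qquad∎$$

## 5. Reduction to two families

**Proposition 6.** *Assume (∗), and suppose that a non-standard $\mathfrak s$-typical representation $\sigma$ exists. Then all the $\pi_i$ have the same endo-class, its field $E$ has $k_E=k$, and $m(\pi_i)=1$ for all $i$.*

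*Proof.* Let $\rho_i\in C_{n_i}$ be the unique $\{\pi_i\}$-typical character. Write $C_d=A_d\oplus B_d$, where $A_d$ consists of the functions supported on $\{g:c(g)=(X-1)^d\}$ and $B_d$ consists of those supported on the complement. Decompose $\rho_i=a_i+b_i$ accordingly. Since $\rho_i(1)\neq0$, we have $a_i\ne0$.

*Step 1: some constituents of $a_i$.* Use the data of §2.1 for the endo-parameter of $\pi_i$, and write $\sigma_i(\cdot)$ for the corresponding map $\sigma(\cdot)$. Then $\rho_i=\sigma_i(\xi_i)$, where $\xi_i$ is a cuspidal representation of $\mathcal G_i=\mathrm{GL}_{m(\pi_i)}(k_i)$ and $k_i$ is the residue field attached to $\Theta(\pi_i)$.

An element $g\in J$ has $c(g)=(X-1)^{n_i}$ exactly when $g^{p^l}\to1$ as $l\to\infty$. This holds exactly when its image in $\mathcal G_i$ is unipotent. By Lemma 4,

$$a_i=\sigma_i(\mathbf 1_{\rm unip}\,\xi_i).$$

The Steinberg character $\mathrm{St}$ of $\mathcal G_i$ vanishes on nontrivial unipotent elements. So for every character $\chi$ of $k_i^\times$, the inner product of $\mathbf 1_{\rm unip}\xi_i$ with $\mathrm{St}_\chi:=\mathrm{St}\otimes(\chi\circ\det)$ is $\xi_i(1)\mathrm{St}(1)/|\mathcal G_i|$. Hence

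$$\text{each }\sigma_i(\mathrm{St}_\chi)\text{ has a nonzero coefficient in }a_i.\tag{4}$$

These are $|k_i^\times|$ distinct irreducible characters. By (T2), they belong to cuspidal inertial classes only if $m(\pi_i)=1$.

*Step 2: a polynomial identity.* Let $\alpha=(n_1,\dots,n_r)$. By Lemma 3 and (P), $\Delta_\alpha\sigma$ is nonzero, and each of its irreducible constituents is the tensor product of $\rho_1,\dots,\rho_r$ in some order.

Let $\mathcal R$ be the symmetric algebra of the vector space $\bigoplus_dC_d$. It is a polynomial ring, and all products in this step are taken in $\mathcal R$. The multiplication map $\bigotimes C_{n_i}\to\mathcal R$ sends $\Delta_\alpha\sigma$ to a positive multiple of $\prod_i(a_i+b_i)$.

Suppose that some, but not all, of $g_1,\dots,g_r$ have unipotent reduction. Then every element of $\mathrm{diag}(g_1,\dots,g_r)U_0$ is non-primary. By Proposition 5 and (2), $\Delta_\alpha\sigma$ vanishes at $(g_1,\dots,g_r)$. Thus

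$$\Delta_\alpha\sigma\in\Big(\bigotimes_i A_{n_i}\Big)\oplus\Big(\bigotimes_i B_{n_i}\Big).$$

Grade $\mathcal R$ by giving degree $0$ to the $A_d$ and degree $1$ to the $B_d$. Then $\prod(a_i+b_i)$ has no component of degree strictly between $0$ and $r$. Put $x_i=b_i/a_i$ in the fraction field of $\mathcal R$. For an indeterminate $Y$ we obtain

$$\prod_{i=1}^r(Y+x_i)=Y^r+\prod_{i=1}^r x_i.$$

So either all $x_i$ are zero, or the $x_i$ are nonzero and pairwise distinct, and their ratios are $r$-th roots of unity.

*Step 3: all $x_i$ are zero.* Then $a_i=\rho_i$ for all $i$. By (4), $m(\pi_i)=1$ and $|k_i^\times|=1$. Hence $q=2$, and $t(\pi_i)=1$ by (1). Since $\mathfrak s$ is not exceptional, all the $\pi_i$ are inertially equivalent. The conclusion follows.

*Step 4: the $x_i$ are nonzero.* Then $a_1b_i=\zeta_i\,a_ib_1$ with $\zeta_i\in\mathbb C^\times$. This is an equality of nonzero pure tensors in $(\bigoplus A_d)\otimes(\bigoplus B_d)$. So $a_i\in\mathbb Ca_1$ and $b_i\in\mathbb Cb_1$, and every $\rho_i$ lies in the plane spanned by $a_1$ and $b_1$.

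The $\rho_i$ are distinct, because the $x_i$ are. Being irreducible characters, they are linearly independent. Thus $r=2$ and $a_1\in\mathbb C\rho_1+\mathbb C\rho_2$.

By (4), each $\sigma_1(\mathrm{St}_\chi)$ equals $\rho_1$ or $\rho_2$. Hence $m(\pi_1)=1$ and $|k_1^\times|\le2$. The group $\mathcal G_1$ is nontrivial, because $b_1\neq0$. So $k_1=k=\mathbb F_3$, and $\rho_1,\rho_2$ are the images under $\sigma_1$ of the two characters of $k_1^\times$. By (T1), $\pi_1$ and $\pi_2$ have the same endo-parameter. The conclusion follows again. ∎

## 6. Descent on lattices

We first need a lemma on finite groups. An irreducible representation of $\mathrm{GL}_r(k)$ is in the *principal series* if its cuspidal support lies on the diagonal torus.

**Lemma 7.** *Let $r\ge2$. Let $Q\subset\mathrm{GL}_r(k)$ be the stabilizer of a line, with unipotent radical $R$, and let $Y$ be a representation of $Q$. If every constituent of $\mathrm{Ind}_Q^{\mathrm{GL}_r(k)}Y$ is in the principal series, then $R$ acts trivially on $Y$.*

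*Proof.* We may assume that $Y$ is irreducible and that the line is spanned by the first basis vector. Let $N_j\subset \mathrm{GL}_j(k)$ be the upper unitriangular group, with a nondegenerate character $\psi_j$. For $1\le j\le r$, put

$$D_j=\left\{\begin{pmatrix}u&*\\0&g\end{pmatrix}:u\in N_j,\ g\in\mathrm{GL}_{r-j}(k)\right\}.$$

Then $Q=Z\times D_1$, where $Z=k^\times$ is the group of scalars. By the classification of irreducible representations of the affine group $D_1$ [Ze81, §13],

$$Y\cong\mathrm{Ind}_{ZD_j}^Q(\omega\otimes\psi_j\otimes\tau)$$

for some $j$, some character $\omega$ of $Z$ and some irreducible representation $\tau$ of $\mathrm{GL}_{r-j}(k)$. If $j=1$, then $R$ acts trivially.

Suppose $j\geq2$. The induction of $Y$ to $\mathrm{GL}_r(k)$ is the parabolic induction of $\Gamma\otimes\tau$, where

$$\Gamma=\mathrm{Ind}_{k^\times N_j}^{\mathrm{GL}_j(k)}(\omega'\otimes\psi_j)$$

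for a character $\omega'$ of $k^\times$. Cuspidal representations are generic, so $\Gamma$ contains every cuspidal representation with central character $\omega'$.

Such a cuspidal representation exists. Indeed, $\omega'$ has $1+q+\dots+q^{j-1}$ extensions to $\mathbb F_{q^j}^\times$, while at most $\sum_{1\le d\le j/2}(q^d-1)$ characters of that group have a nontrivial Galois stabilizer. So some extension is regular, and Green's parametrization gives the required representation. The induction of $Y$ then has a constituent outside the principal series, a contradiction. ∎

The next proof uses an idea from [He, Pa]: in a Mackey component, one may change the representation of the finite reductive quotient. Moving the type towards the vertex fixed by $K$ is in the spirit of [LN].

**Proposition 8.** *Assume (∗). Suppose that all the $\pi_i$ have the same endo-class $\Theta$, that $k_E=k$, and that $m(\pi_i)=1$ for all $i$. Then every $\mathfrak s$-typical representation $\sigma$ is standard.*

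*Proof.* Use the notation of §2.2 with $m=r$, and put $d=[E:F]$. For $g\in G$, let $K_g=gKg^{-1}$, the stabilizer of $g\Lambda_0$. Let $\sigma_g$ be the representation $x\mapsto\sigma(g^{-1}xg)$ of $K_g$.

Let $\Lambda$ be an $\mathcal O_E$-lattice. Call the pair $(\Lambda,g)$ *linked* if

$$\mathrm{Hom}_{J^1_\Lambda\cap K_g}(\eta_\Lambda,\sigma_g)\neq0.$$

Say that the pair has *width* $w\ge0$ if the $\mathcal O$-lattice $L=g\Lambda_0$ satisfies

$$\varpi^w\Lambda\subset L\subset\Lambda,\qquad \dim_k\frac{L\cap\varpi^i\Lambda}{L\cap\varpi^{i+1}\Lambda}=1\quad(0\le i<w).$$

We construct a linked pair of some width, and then reduce the width to zero.

*Step 1: a first linked pair.* Decompose $E^r=E^{r-1}\oplus E$, with groups $M,U,U^-$ as in (H2). By Lemma 3 and (∗), the space $\sigma^{U\cap K}$ contains a tensor product of standard representations with endo-parameters $(r-1)\Theta$ and $\Theta$. It therefore contains a vector $v\ne0$ on which $H^1_{\Lambda_0}\cap M$ acts by $\theta_{r-1}\otimes\theta_1$.

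Let $\varpi_F$ be a uniformizer of $F$. Put $z=\mathrm{diag}(\varpi_F^{-a}1_{r-1},1)$ and $\Lambda=z\Lambda_0$. Conjugation by $z$ fixes $M$ pointwise and contracts $U^-$. Choose $a$ so large that $H^1_\Lambda\cap U^-\subset\ker\sigma$.

By (H2), any $x\in H^1_\Lambda\cap K$ factors as $u^-yu$, with factors in $H^1_\Lambda\cap U^-$, $H^1_\Lambda\cap M$ and $H^1_\Lambda\cap U$. The first two factors lie in $K$, so $u\in K$ as well. Hence $\sigma(x)v=\theta_\Lambda(x)v$. By Mackey's formula and (H1), the pair $(\Lambda,1)$ is linked.

This pair has width $w=ad$, since $\Lambda_0\cap\varpi^i\Lambda=\mathcal O_E^{r-1}\oplus\varpi^i\mathcal O_E$ for $0\le i\le w$.

*Step 2: the consequence of typicality.* Let $(\Lambda,g)$ be any linked pair of width $w\geq1$, and put $L=g\Lambda_0$. Let $\mathcal H$ be the image of $J_\Lambda\cap K_g$ in $\mathcal G=\mathrm{Aut}_k(\Lambda/\varpi\Lambda)$. It acts on the nonzero space

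$$X=\mathrm{Hom}_{J^1_\Lambda\cap K_g}(\kappa_\Lambda,\sigma_g)$$

by $x\cdot\phi=\sigma_g(x)\,\phi\,\kappa_\Lambda(x)^{-1}$.

Let $\xi$ be an irreducible constituent of $\mathrm{Ind}_{\mathcal H}^{\mathcal G}X$. Then

$$\mathrm{Hom}_{J_\Lambda\cap K_g}(\kappa_\Lambda\otimes\xi,\sigma_g)=\mathrm{Hom}_{\mathcal H}(\xi,X)\ne0.$$

By Mackey's formula, $\sigma$ occurs in $\text{c-Ind}_{J_\Lambda}^G(\kappa_\Lambda\otimes\xi)\cong\text{c-Ind}_K^G\sigma(\xi)$. Lemma 1 gives $\mathfrak s(\xi)=\mathfrak s$. Since all $m(\pi_i)$ equal $1$, (T2) shows that $\xi$ is in the principal series.

For $0\le i<w$, let $\ell_i$ be the image of $\varpi^{-i}(L\cap\varpi^i\Lambda)$ in $\Lambda/\varpi\Lambda$. This is a line. Multiplication by $\varpi^i$ gives a $J_\Lambda$-equivariant isomorphism $\Lambda/\varpi\Lambda\to\varpi^i\Lambda/\varpi^{i+1}\Lambda$, because $\mathrm{Aut}_{\mathcal O_E}(\Lambda)$ commutes with $\varpi$ and $J^1_\Lambda$ acts trivially on both sides. So $\mathcal H$ stabilizes every $\ell_i$.

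Let $Q\supset\mathcal H$ be the stabilizer of $\ell_0$, with unipotent radical $R$. By Lemma 7, $R$ acts trivially on $\mathrm{Ind}_{\mathcal H}^QX$. As $X\ne0$, it follows that

$$R\subset\mathcal H\quad\text{and}\quad R\text{ acts trivially on }X.\tag{5}$$

The only line stabilized by $R$ is $\ell_0$. Hence $\ell_i=\ell_0$ for all $i$.

*Step 3: reducing the width.* Let $\Lambda'$ be the inverse image of $\ell_0$ in $\Lambda$. It is an $\mathcal O_E$-lattice, because $k_E=k$. Since all the $\ell_i$ equal $\ell_0$, we have

$$L\cap\varpi^i\Lambda=L\cap\varpi^i\Lambda'\quad(0\le i<w),\qquad L\cap\varpi^{w-1}\Lambda=\varpi^{w-1}\Lambda'.$$

So $(\Lambda',g)$ has width $w-1$.

Take $I$ and $I_E$ as in (H3). The inverse image of $R$ in $J_\Lambda$ is $I_EJ^1_\Lambda$. By (5),

$$\mathrm{Hom}_{I_EJ^1_\Lambda\cap K_g}(\kappa_\Lambda,\sigma_g)\ne0.$$

By Mackey's formula, $\sigma_g$ and $\mathrm{Ind}_{I_EJ^1_\Lambda}^I\kappa_\Lambda$ have a common constituent on $I\cap K_g$. By (H3), the latter representation embeds in $\mathrm{Ind}_{J^1_{\Lambda'}}^I\eta_{\Lambda'}$. Thus

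$$\mathrm{Hom}_{I\cap K_g}\big(\mathrm{Ind}_{J^1_{\Lambda'}}^I\eta_{\Lambda'},\ \sigma_g\big)\neq0.$$

A second application of Mackey's formula gives $u\in I$ such that $(\Lambda',ug)$ is linked. The element $u$ stabilizes every $\varpi^i\Lambda'$, so this pair also has width $w-1$.

*Step 4: width zero.* Repeating Steps 2 and 3, we reach a linked pair $(\Lambda,g)$ with $g\Lambda_0=\Lambda$. Conjugating by an element of $\mathrm{GL}_r(E)$, we may assume that $\Lambda=\Lambda_0$ and $g\in K$. Then $\sigma$ contains $\eta_{\Lambda_0}$. By Clifford theory it contains $\kappa\otimes\xi$ for some irreducible $\xi$. By (T1), $\sigma\cong\sigma(\xi)$. ∎

## 7. Proofs of Theorem A(1) and Corollary B

*Proof of Theorem A(1).* The $\sigma_\mu$ are typical by (T1). For the converse we may assume (∗). If a non-standard $\mathfrak s$-typical representation existed, Proposition 6 would show that $\mathfrak s$ satisfies the hypotheses of Proposition 8. That proposition excludes such a representation. This completes the induction. ∎

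*Proof of Corollary B.* Let $\mathfrak s$ correspond to $\tau$, and let $\mu_0$ be the multipartition of $\mathfrak s$ with all parts equal to $1$. An irreducible tempered representation with support $\mathfrak s$ is obtained from some $\pi_\nu$ by unramified twists of the factors. Its monodromy is zero exactly when $\nu=\mu_0$. By (T1) and (T3), $\sigma_{\mu_0}$ has the required property.

Suppose that $\sigma$ also has it. Then $\langle\sigma,\pi_\nu\rangle=0$ for every multipartition $\nu$ of every class other than $\mathfrak s$. By (Z), $\sigma$ is $\mathfrak s$-typical. By Theorem A(1), $\sigma=\sigma_\mu$ for some $\mu$. Since $\sigma_\mu$ occurs in $\pi_\mu$, we get $\mu=\mu_0$. ∎

The theorem also controls types on smaller groups, however they are constructed.

**Corollary 9.** *Let $\mathfrak s$ be non-exceptional, and let $(H,\lambda)$ be any type for $\mathfrak s$ with $H\subset K$. Then $\mathrm{Ind}_H^K\lambda$ is a direct sum of representations $\sigma_\mu$. Its isomorphism class depends only on the function $\pi\mapsto\dim\mathrm{Hom}_H(\lambda,\pi)$ on irreducible representations of $G$.*

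*Proof.* Every constituent is $\mathfrak s$-typical by Frobenius reciprocity. Now apply Theorem A(1) and Lemma 2(1). ∎

## 8. The exceptional classes

The extra typical representations come from inequivalent ways of conjugating one type into $K$. To exhibit them we use types built from Stevens's semisimple characters ([St05, §3], [St08, §5]). For general linear groups this theory holds in every residue characteristic; see [Da, §7], [Sk] and [HKSS1, HKSS2]. We first state what we need.

Let $\mathfrak e=\sum m_j\Theta_j$. It is realized by a semisimple character on $V=\bigoplus_j E_j^{m_j}$, for suitable representatives of the $\Theta_j$. By transfer, we may take the lattice sequence to be

$$x\longmapsto\bigoplus_j\varpi_{E_j}^{\lceil e(E_j/F)x\rceil}\mathcal O_{E_j}^{m_j}\qquad(x\in\mathbb R).$$

Put

$$L_0=\bigoplus_j\mathcal O_{E_j}^{m_j},\qquad L_1=\bigoplus_j\varpi_{E_j}\mathcal O_{E_j}^{m_j},$$

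and identify $K$ with the stabilizer of $L_0$. Let $G_E=\prod_j\mathrm{GL}_{m_j}(E_j)$ and $M=\prod_j\mathrm{Aut}_F(E_j^{m_j})$. Choose a parabolic subgroup $P$ with Levi factor $M$.

From the groups $H^1\subset J^1\subset J$ of the semisimple character, form $J_P=H^1(J\cap P)$ and $J_P^1=H^1(J^1\cap P)$. Let $\kappa_P$ be the representation of $J_P$ that is trivial on the two unipotent factors and restricts on $J_P\cap M$ to the tensor product of the $\beta$-extensions $\kappa_j$ of the blocks. These objects have the following properties.

**(S1)** The group $J_P$ stabilizes $L_0$ and $L_1$. It acts on $L_0/L_1$ through the natural action of $J_P/J_P^1=\mathcal G$.

**(S2)** The intertwining of $\kappa_P|_{J_P^1}$ is $J^1_PG_EJ^1_P$.

By (S2) and [BK98, (7.2)], for irreducible $\xi=\bigotimes\xi_j$ the pair $(J_P,\kappa_P\otimes\xi)$ is a cover of $\bigotimes_j(\kappa_j\otimes\xi_j)$. If an irreducible representation of $G$ contains $\kappa_P\otimes\xi$, its Jacquet module therefore contains $\bigotimes_j(\kappa_j\otimes\xi_j)$, by [BK98, (7.9)]. By (T1) for the individual blocks, its inertial support is $\sum_j\mathfrak s(\xi_j)$.

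*Proof of Theorem A(2).* Let $q=2$, and let $\pi_1,\pi_2\in\mathfrak s$ be inertially inequivalent, with $t(\pi_1)=t(\pi_2)=1$. By (1), the finite group attached to each is the trivial group $\mathrm{GL}_1(\mathbb F_2)$. By (T2), their endo-classes are therefore different. Call them $\Theta_1$ and $\Theta_2$, and apply the construction above to the endo-parameter of $\mathfrak s$.

Choose a parabolic subgroup $Q\subset\mathcal G$ and a cuspidal representation $\chi$ of its Levi quotient that define the Harish-Chandra series of $\mathfrak s$. Order the blocks so that those of $\pi_1$ and $\pi_2$ come first in their respective factors of $\mathcal G$. Then $Q$ fixes nonzero vectors $v_1$ and $v_2$ in the first and second summands of $L_0/L_1$.

Let $J_Q\subset J_P$ be the inverse image of $Q$, and put $\lambda=\kappa_P|_{J_Q}\otimes\chi$. We have

$$\mathrm{Ind}_{J_Q}^{J_P}\lambda=\kappa_P\otimes\mathrm{Ind}_Q^{\mathcal G}\chi.$$

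So every irreducible representation of $G$ containing $\lambda$ has support $\mathfrak s$.

Let $L$ be the inverse image in $L_0$ of the line $\mathbb F_2(v_1+v_2)$. By (S1), it is a $J_Q$-stable $\mathcal O$-lattice. It is not the direct sum of its intersections with the spaces $E_j^{m_j}$. Choose $g\in G$ with $gL_0=L$, and put

$$A=\mathrm{Ind}_{J_Q}^K\lambda,\qquad B=\mathrm{Ind}_{g^{-1}J_Qg}^K\lambda^g,$$

where $\lambda^g(x)=\lambda(gxg^{-1})$. All constituents of $A$ and $B$ are $\mathfrak s$-typical. For every irreducible $\pi$,

$$\langle A,\pi\rangle=\dim\mathrm{Hom}_{J_Q}(\lambda,\pi)=\langle B,\pi\rangle.$$

Suppose that all $\mathfrak s$-typical representations are standard. Then $A\cong B$ by Lemma 2(1). By Mackey's formula, some $x\in gK$ intertwines $\lambda$. By (S2), $x=yby'$ with $y,y'\in J^1_P$ and $b\in G_E$.

Now $xL_0=L$, and $J^1_P$ stabilizes both $L_0$ and $L$. Hence $bL_0=L$. But $bL_0$ is the direct sum of its intersections with the $E_j^{m_j}$, and $L$ is not. This contradiction proves the theorem. ∎

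The failure can be large, even when there is only one standard representation.

**Proposition 10.** *Let $q=2$, and let $\mathfrak s$ consist of $r$ pairwise inertially inequivalent cuspidal representations with $t=1$. Then there are at least $2^{\lfloor(r-1)^2/4\rfloor}$ distinct $\mathfrak s$-typical representations.*

*Proof.* Here $\mathcal G$ is trivial, $G_E=\prod E_j^\times$ and $L_0/L_1=\mathbb F_2^r$. For each subspace $C\subset\mathbb F_2^r$ containing $(1,\dots,1)$, its inverse image $L_C\subset L_0$ is $J_P$-stable. As above, $L_C$ gives a representation $B_C$ of $K$ whose constituents are $\mathfrak s$-typical.

Suppose that $B_C$ and $B_{C'}$ have a common constituent. The same intertwining argument gives $b\in G_E$ with $bL_C=L_{C'}$. Both lattices project onto $\mathcal O_{E_j}$ for every $j$, so each coordinate of $b$ is a unit. Then $b$ acts trivially on $L_0/L_1$, and $C=C'$.

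The subspaces $C$ correspond to the subspaces of $\mathbb F_2^{r-1}$, and there are at least $2^{\lfloor(r-1)^2/4\rfloor}$ of these. ∎
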